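\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{proof}{\par\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}
\title{Noise Sensitivity and Unanimity for Majority Dynamics\\ on Cayley Graphs of Constant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph receive random colors, white or black, and then repeatedly adopt the color of most of their neighbors. Benjamini, Chan, O'Donnell, Tamuz and Tan asked whether, on large finite transitive graphs, the final color of a vertex is determined by a bounded neighborhood, and whether it can be noise sensitive. We construct Cayley graphs of constant odd degree on which it is noise sensitive, and hence not local. We also construct Cayley graphs of constant odd degree on which an arbitrarily small initial bias leads to unanimity.
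\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A coloring $\sigma_0:V\to\{1,-1\}$, in which $1$ is white and $-1$ is black, evolves by {\em majority dynamics}:
$$\sigma_{t+1}(v)=\sgn\sum_{u\sim v}\sigma_t(u).$$
A tied vertex keeps its color, but our constructions have odd degrees and therefore no ties. By a theorem of Goles and Olivos \cite{GO} the period is eventually at most two, so the {\em final color} $\lim_t\sigma_{2t}(v)$ exists.

Answering a question of Peleg \cite{Peleg}, Berger \cite{Berger} found arbitrarily large graphs in which 18 white vertices form a {\em dynamic monopoly}: they turn the whole graph white. These graphs are very inhomogeneous, and their degrees are unbounded. Can a small and distant set decide the color of a vertex when the degree is constant, all vertices look alike, and the initial colors are random?

Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT} showed that on a finite transitive graph of degree $d$, with independent fair initial colors, the expected number of rounds $t$ with $\sigma_{t+2}(v)\ne\sigma_t(v)$ is at most $2d$. They asked whether the final color is {\em local}, that is, determined with high probability by a bounded neighborhood. They also asked whether it can be noise sensitive in the sense of \cite{BKS}. They observed that their results suggest locality when the degree is bounded, and that they had no candidate for a noise sensitive family, even with growing degrees.

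We answer both questions. For a uniformly random coloring $\omega$, let $\omega^\varepsilon$ be obtained by resampling the color of each vertex independently with probability $\varepsilon$.

\begin{theorem}\label{noise}
There are an odd integer $d$ and a sequence of finite connected $d$-regular Cayley graphs along which the final color $f$ of a vertex is noise sensitive: for every $0<\varepsilon\le1$,
$$\E\, f(\omega)f(\omega^\varepsilon)\longrightarrow 0.$$
\end{theorem}

In particular the final color is asymptotically uncorrelated with every function of a bounded neighborhood, and with the initial majority.

Non-locality can also help the majority. Mossel, Neeman and Tamuz \cite{MNT} proved that a bias of order $d^{-1/2}$ leads to unanimity on good $d$-regular expanders. If the girth is large, the work of Kanoria and Montanari \cite{KM} improves this to any negative power of $d$. For a fixed degree both results require a fixed positive bias. Unanimity without bias is known for random graphs of polynomially growing degree; see \cite{FKM,GS}. We show that one degree suffices for all positive biases.

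\begin{theorem}\label{unanimity}
There are an odd integer $d$ and a sequence of connected $d$-regular Cayley graphs, of orders $n\to\infty$, with the following property. Let the vertices be white independently with probability $p$, where $p>1/2$ is fixed, or more generally $(p-1/2)\log\log n\to\infty$. Then with probability tending to $1$ all vertices are white after $3\log_2n$ rounds.
\end{theorem}

In Berger's graphs a monopoly advances through vertices whose other neighbors cancel each other. Here the cancellation comes from the random coloring, and the monopoly is a set of logarithmic size which appears by chance. This resembles the critical droplets of bootstrap percolation \cite{AL}, and the function in Theorem \ref{noise} is a relative of the tribes function \cite{BL}. We use the potential function of \cite{GO}. The last two steps in the proof of Theorem \ref{unanimity}, a sharp threshold from symmetry followed by a contraction from expansion, are those of \cite{MNT}.

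We fix some notation. The mean of a function $f$ on a finite set is $\bar f$, and norms and inner products refer to the uniform probability measure, with $\|f\|=\|f\|_2$. For a regular graph $H$, the operator $A_H$ averages over neighbors, and $\lambda(H)$ is its norm on functions of mean zero. Two facts are used throughout; the second is Chebyshev's inequality.

\begin{observation}\label{mono}
Each $\sigma_t(v)$ is an increasing and odd function of $\sigma_0$.
\end{observation}

\begin{observation}\label{mix}
The set where $|A_Hf-\bar f|\ge s$ has density at most $\lambda(H)^2\|f\|^2/s^2$.
\end{observation}

We call the following graphs of Lubotzky, Phillips and Sarnak \cite{LPS} {\em LPS graphs}. For each prime $q\equiv1\pmod4$ and each sufficiently large prime $\ell\equiv1\pmod{4q}$, the group $PSL_2(\ell)$ has a simple Cayley graph of degree $q+1$ with $\lambda\le2\sqrt q/(q+1)$.

\section{Proof of Theorem \ref{noise}}\label{proofnoise}

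The graph is made of cliques, arranged in large layers along a very long ring. After three rounds almost all cliques are monochromatic, about half of each color, and they stay that way. An exponentially rare fluctuation can start a wave of one color, and a vertex takes the color of the first wave to reach it. The main work is to show that the start of a wave is a local event.

Put $\theta=0.9$, $\alpha=10^{-4}$ and $\gamma=10^{-8}$. We choose integers $K,m,g,N$ in this order, each sufficiently large in terms of the previous ones. In the end only $N$ tends to infinity, and constants in $O(\cdot)$ may depend on $K,m,g$. We need three graphs.

\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $H$ is an LPS graph of degree $K$ with $N$ vertices. Thus $K\equiv2\pmod4$ and $\lambda(H)^2\le4/K$.

\item Let $18K$ divide $m$, and put $w=m/(\theta K)$. Let $F$ be the Cayley graph of $\Z_m$ with respect to a symmetric set $J$ of size $w$. A random choice of $J$ and Hoeffding's inequality show that we can have $\eta=\lambda(F)\to0$ as $m\to\infty$.

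\item Let $Y=\langle y_1,y_2\rangle$ be a finite group whose 4-regular Cayley graph has girth at least $g$. It exists because free groups are residually finite. For $L$ a multiple of $|Y|$, let $B_L$ be the Cayley graph of the subgroup of $Y\times\Z_L$ generated by $(y_1,1)$ and $(y_2,1)$.
\end{enumerate}

The graph $B_L$ is 4-regular and has girth at least $g$. The second coordinate of a vertex is its {\em level}. Each vertex has two neighbors in the next level and two in the previous one. A level has between $2^{g/2-1}$ and $|Y|$ vertices, and any two of them are at distance at most $D$, where $D$ depends only on $Y,y_1,y_2$. We always take $L\ge N^4$.

A {\em cell} is a pair $c=(i,x)\in B_L\times H$. Cells $(i,x)$ and $(j,y)$ are adjacent if $i\sim j$ and $x\sim y$. The cells with first coordinate $i$ form {\em layer} $i$, and distances between layers are measured in $B_L$. The graph $G_L$ has vertices $(c,a)$, where $c$ is a cell and $a\in\Z_m$. The vertices of each cell form a clique, and $(c,a)$ is joined to $(c',b)$ when $c\sim c'$ and $b-a\in J$. This is a connected simple Cayley graph of the product of the three groups. Its degree
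$$d=m-1+4Kw$$
is odd and does not depend on $N$ or $L$.

For a function $f$ on cells, let $f_i$ be its restriction to layer $i$, and put $Pf(c)=\frac1K\sum_{c'\sim c}f(c')$. On layer $i$ we have $Pf=\sum_{j\sim i}A_Hf_j$, which gives the following.

\begin{observation}\label{layer}
In layer $i$, the set where $|Pf-\sum_{j\sim i}\bar f_j|\ge s$ has density at most $\frac{16}{Ks^2}\sum_{j\sim i}\|f_j\|^2$. If $|f|\le1$ and $s=0.001$, this is at most $\gamma$.
\end{observation}

Let $M_t(c)$ be the mean of $\sigma_t$ on the cell $c$. The sum of $\sigma_t$ over the neighbors of $(c,a)$, divided by $Kw$, equals
\begin{equation}\label{field}
\theta M_t(c)+A_Fv(a)-\frac{\sigma_t(c,a)}{Kw},\qquad v(b)=\frac1K\sum_{c'\sim c}\sigma_t(c',b).
\end{equation}
Here $|v|\le4$ and $\bar v=PM_t(c)$. Since $m$ is large, Observation \ref{mix} gives
\begin{equation}\label{rule}
\theta M_t(c)+PM_t(c)\ge\gamma\quad\Longrightarrow\quad M_{t+1}(c)\ge1-\gamma,
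\end{equation}
and likewise with the colors exchanged.

\paragraph{The first three rounds.}
Let $\sigma_0$ be uniformly random. The variables $Z(c)=\sqrt m\,M_0(c)$ are independent. Put $\Psi(z)=\E\sgn(z+\xi)$, where $\xi$ is a centered normal variable of variance $\frac4\theta(1-\frac1{\theta K})$. The function $\Psi$ is odd and strictly increasing, $\Psi'\le0.4$, and $\Psi(\alpha)\ge\alpha/4$.

\begin{lemma}\label{early}
With probability tending to $1$ as $m\to\infty$, uniformly in $H$ and $B_L$, a given cell $c$ is monochromatic at round $3$ and satisfies
$$|M_1(c)-\Psi(Z(c)+PZ(c)/\theta)|\le\gamma .$$
\end{lemma}

\begin{proof}
For fixed $K$ a ball of radius 3 in the graph of cells has finitely many possible shapes, so uniformity is automatic. The sum of $\sigma_0$ over the neighbors of $(c,a)$ is $\sqrt m\,(Z(c)+PZ(c)/\theta+\xi_a)-\sigma_0(c,a)$, where
$$\xi_a=\frac1{\sqrt m}\sum_{c'\sim c}\ \sum_{b\in\Z_m}\Big(1_J(b-a)-\frac wm\Big)\sigma_0(c',b).$$
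Each $\xi_a$ has the variance of $\xi$. By Parseval's identity, the mean of $\mathrm{Cov}(\xi_a,\xi_{a'})^2$ over all pairs is at most $16K^2(w/m)^3\eta^2$, which tends to 0. The central limit theorem for pairs and Chebyshev's inequality show that the empirical distribution function of the $\xi_a$ tends to that of $\xi$, uniformly, in probability. Hence $M_1(c)-\Psi(Z(c)+PZ(c)/\theta)\to0$ in probability.

It follows that $\theta M_1(c)+PM_1(c)$ converges in law to a function of independent normal variables which is strictly increasing in one of them. The limit has no atom at 0. Now (\ref{rule}) holds for large $m$ with any fixed positive number in place of $\gamma$, so $|M_2(c)|\to1$ in probability, for every cell $c$. As $w/m$ is fixed, the values (\ref{field}) at $t=2$, for all $a$, are then within $o(1)$ of a single number $\pm\theta+2k/K$ with $k\in\Z$. These numbers are nonzero because $K\equiv2\pmod4$. So $c$ is monochromatic at round 3.
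\end{proof}

Consider the four functions
$$z,\qquad\Psi(z),\qquad\sgn z,\qquad 1_{\{|z|<\alpha\}}-\Pr(|Z|<\alpha),$$
where $\sgn0=0$. Each such $\varphi$ satisfies $\E e^{s\varphi(Z)}\le e^{s^2/2}$ for all real $s$, and $\Pr(|Z|<\alpha)\le\alpha$. Call $c$ {\em faulty} if the event of Lemma \ref{early} fails, or if for one of these functions the average of $\varphi(Z(c'))$ over the $K$ neighbors of $c$ in some adjacent layer exceeds $\gamma$ in absolute value.

\begin{lemma}\label{faulty}
If a set $S$ has at most $2N/K$ cells in each layer, then all its cells are faulty with probability at most $K^{-4|S|}$.
\end{lemma}

\begin{proof}
There are 33 reasons to be faulty: failure of Lemma \ref{early}, and 32 choices of a function, a sign and a generator of $B_L$. One reason must apply to all cells of a set $S'\subseteq S$ with $|S'|\ge|S|/33$.

In each of the 32 cases, adding the averages gives $\pm\sum_{c'}\beta(c')\varphi(Z(c'))\ge\gamma|S'|$. Here $\beta$ is obtained by applying $A_H$ to $1_{S'}$ in each layer, so
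$$\sum_{c'}\beta(c')^2\le(\lambda(H)^2+2/K)|S'|\le6|S'|/K.$$
The probability is therefore at most $\exp(-\gamma^2K|S'|/12)$. In the remaining case $S'$ contains at least $|S'|/(5K)^6$ cells at mutual distance at least 7. Their failures are independent, so the same bound holds for large $m$. Finally, $33\cdot2^{|S|}\exp(-\gamma^2K|S|/396)\le K^{-4|S|}$ for large $K$ and nonempty $S$.
\end{proof}

Call a layer {\em bad} if it has more than $N/K$ faulty cells, and {\em good} otherwise. With $s=\lceil N/K\rceil$, Lemma \ref{faulty} gives
\begin{equation}\label{bad}
\Pr(\mbox{layer $i$ is bad})\le(eK)^sK^{-4s}\le e^{-N/K}.
\end{equation}
Start with the faulty cells of the good layers, and repeatedly add every cell of a good layer that has more than $\gamma K$ neighbors in the current set. Let $X$ be the result. A cell is {\em sound} if it lies in a good layer and is not in $X$.

Suppose $S$ has density at most $2/K$ in every layer, and put $S^*=\{P1_S>\gamma\}$. By Observation \ref{layer}, the density of $S^*$ in a layer is at most one eighth of the sum of the densities of $S$ in the four adjacent layers. So $S^*$ has density at most $1/K$ in each layer, and $|S^*|\le|S|/2$. By induction $X$ has density at most $2/K$ in every layer. Taking $S$ to be a connected component of $X$, we see that at least half of its cells are faulty.

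Put $n_0=1457\cdot200mK$. Call the coloring {\em regular} if any $2N^3$ consecutive levels contain at most $n_0$ bad layers, and every component of $X$ has fewer than $N^2$ cells.

\begin{lemma}\label{regular}
For $L\le2^{200mN}$ the coloring is regular with probability $1-o(1)$, uniformly in $L$.
\end{lemma}

\begin{proof}
A ball of radius 6 in $B_L$ has 1457 layers. So among more than $n_0$ layers there are $200mK$ at mutual distance at least 7, and these are bad independently. By (\ref{bad}) the first condition fails with probability at most $LN^{O(1)}e^{-200mN}$.

A given cell lies in at most $(4eK)^s$ connected sets of $s$ cells. By Lemma \ref{faulty} it lies in a component of $X$ of size $s$ with probability at most $(4eK)^s2^sK^{-2s}\le2^{-s}$. Sum over $s\ge N^2$ and over the $2^{O(N)}$ cells.
\end{proof}

The next four lemmas are deterministic. Call a layer {\em clean} if all layers within distance 4 of it are good.

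\begin{lemma}\label{balance}
In a clean layer, $|PM_3(c)|\le12\alpha$ for every sound cell $c$, and the mean of $M_3$ has absolute value at most $4\alpha$.
\end{lemma}

\begin{proof}
A sound cell $c$ has $|PZ(c)|\le4\gamma$, and hence $|M_1(c)-\Psi(Z(c))|\le3\gamma$. If the adjacent layers are good, then all but $\gamma K$ of its neighbors are sound, so $|PM_1(c)|\le4\gamma+12\gamma+2\gamma$. By (\ref{rule}), the following statement holds for $t=2$:
\begin{quote}
if $c$ is sound, $|Z(c)|\ge\alpha$, and all layers within distance $t-1$ are good, then $|M_t(c)-\sgn Z(c)|\le\gamma$.
\end{quote}
Suppose it holds for $t$, and let $c$ be any sound cell with all layers within distance $t$ good. Compare $M_t$ with $\sgn Z$ on the neighbors of $c$ in one layer. The average of $M_t$ there has absolute value at most
$$\gamma+\gamma+2(\alpha+\gamma)+2\gamma\le3\alpha.$$
For $t=2$ this bound and (\ref{rule}) give the statement for $t=3$. The bound for $t=3$ gives the first assertion. Averaging it over the cells of an adjacent layer, of which a fraction at most $2/K$ is not sound, gives the second.
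\end{proof}

\paragraph{Confining the fluctuations.}
Let $t\ge3$ and put $M^*_t(c)=\max_{3\le s\le t}M_s(c)$. If $c$ is sound and is black at round 3, let $u_t(c)=(1+M^*_t(c))/2$, the largest white fraction it has had since then. For all other cells let $u_t(c)=0$. Let $U_t(i)$ be the mean of $u_t$ on layer $i$. At round $t$ we say that layer $i$ is
\begin{itemize}
\item {\em damaged}, if it is not clean or $U_t(i)>\alpha$;
\item {\em hot}, if $M^*_t\ge0.05$ on at least $0.8N$ of its cells;
\item a {\em source}, if at least two of its neighbors are hot.
\end{itemize}
These are the notions for white. Those for black are defined by exchanging the colors. Each property persists once it holds, and being a white source at round $t$ is an increasing event.

By Lemma \ref{balance} and the definitions,
\begin{equation}\label{means}
\mbox{the mean of $M_t^*$ is at most }
\begin{cases}7\alpha&\mbox{on an undamaged layer,}\\0.81&\mbox{on a layer that is not hot.}\end{cases}
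\end{equation}
An undamaged layer is not hot. Indeed it has at least $0.49N$ sound cells that are black at round 3, and at most $2\alpha N$ of them have $u_t\ge1/2$.

\begin{lemma}\label{step}
Let $i$ be a clean layer and $t\ge3$.

(a) If at round $t$ no neighbor of $i$ is hot and at most one is damaged, then $i$ is undamaged at round $t+1$.

(b) If at round $t$ no neighbor of $i$ is damaged, then $U_{t+1}(i)\le\frac12\max_{j\sim i}U_t(j)$.
\end{lemma}

\begin{proof}
(a) By (\ref{means}) and Observation \ref{layer}, all but $\gamma N$ cells of layer $i$ satisfy $PM_t^*\le0.82$. If such a cell is black at round 3, then by (\ref{rule}) and induction it has $M_s\le-1+\gamma$ for $3\le s\le t+1$. Hence $U_{t+1}(i)\le2\gamma$.

(b) Let $U=\max_{j\sim i}U_t(j)\le\alpha$. By Observation \ref{layer} the cells of layer $i$ with $Pu_t>0.1$ have density at most $U/4$. Let $c$ be any other sound cell of the layer that is black at round 3. We claim that its white fraction is at most $Pu_t(c)/100$ at rounds $3,\dots,t+1$.

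Assume this at round $s\le t$. Let $Ky(b)$ count the sound neighbors $c'$ of $c$ that are black at round 3 and have $\sigma_s(c',b)=1$. Then $0\le y\le4$ and $\bar y\le Pu_t(c)\le0.1$. By Lemma \ref{balance}, the function $v$ in (\ref{field}) satisfies $v\le12\alpha+2\gamma+2y$ at round $s$. Thus $(c,a)$ can be white at round $s+1$ only if $A_Fy(a)>0.4$. The density of such $a$ is at most $4\eta^2\bar y/0.09\le Pu_t(c)/100$, proving the claim. Therefore $U_{t+1}(i)\le U/4+4U/100$.
\end{proof}

Put $T=N^5$, $n_1=161n_0$ and $r=34n_1+4$. Note that $n_0,n_1,r$ do not depend on $g$. From now on a source means a source at round $T$, of either color unless one is specified.

\begin{lemma}\label{quiet}
If a regular coloring has no source, then no layer at distance more than $r$ from all bad layers is ever damaged, for either color.
\end{lemma}

\begin{proof}
First consider white damage up to round $T$. Insert the damaged layers one at a time, beginning with those that are not clean and continuing in order of their time of damage. By Lemma \ref{step}(a), each clean layer has, when inserted, either two earlier neighbors or an earlier neighbor that is hot.

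Suppose some component of the inserted set comes to have more than $34n_1$ layers. At the first such moment it has at most $136n_1+1<g$ layers, so it is a tree. A ball of radius 4 has 161 layers, so by regularity at most $n_1$ members are not clean. Counting the edges of the tree shows that at most $n_1$ clean members have two or more earlier neighbors. Call the members of these two kinds special.

Every other member has a hot earlier neighbor. Follow such neighbors from a member $i_0$. If $i_0,i_1,i_2$ were all non-special, then $i_1$ and $i_3$ would be distinct hot neighbors of $i_2$, and $i_2$ would be a source. So every member is within distance 2 of a special one. The component thus has at most $17\cdot2n_1$ members, a contradiction. The first member of each component is not clean, so the lemma holds up to round $T$. The same applies to black.

It remains to show that the process is periodic by round $T$. By Lemma \ref{step}(b), $U_T(i)\le2^{-k}\alpha$ if $i$ is at distance more than $r+k$ from all bad layers. Since $U_T(i)$ is a multiple of $1/(mN)$, it vanishes, for both colors, when this distance exceeds $N$. Let $X'$ consist of $X$ and of all layers within distance $N$ of a bad layer. No vertex outside $X'$ changes color between rounds 3 and $T$.

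By regularity, any $N^3$ consecutive levels include $N^2$ consecutive levels in which $X'$ agrees with $X$, and no component of $X'$ can cross them. So a component $C$ of $X'$ has $O(N^4)$ vertices, and its outside neighbors have fixed colors during these rounds. Let $\Phi_t=\sum\sigma_t(u)\sigma_{t+1}(v)$, summed over ordered pairs of adjacent vertices at least one of which is in $C$. For $3\le t\le T-2$,
$$\Phi_{t+1}-\Phi_t=\sum_{v\in C}(\sigma_{t+2}(v)-\sigma_t(v))\sum_{u\sim v}\sigma_{t+1}(u).$$
This is at least 2 unless $\sigma_{t+2}=\sigma_t$ on $C$. As $|\Phi_t|=O(N^4)$, that equality is reached after $O(N^4)$ rounds, and it then persists up to round $T$. Hence $\sigma_T=\sigma_{T-2}$ everywhere, and no further damage occurs.
\end{proof}

\paragraph{The wave.}

\begin{lemma}\label{wave}
Let $\omega'\le\omega$ be colorings of $G_L$, where $\omega'$ is regular and has no source. Suppose that $\omega$ has a white source $i$ at level $h$, with $|h|\le L/2$, and that $\omega'$ has no bad layer within $3N$ levels of $h$ or of $0$. Then in the process started from $\omega$, levels $0$ and $1$ are entirely white from round $T+(1+O(1/N))|h|+O(N)$ on.
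\end{lemma}

\begin{proof}
Bad layers refer to $\omega'$, and $M_t$ refers to $\omega$. Call a layer {\em safe} if its distance from all bad layers exceeds $r+1$. Put $\underline M_t=\min_{s\ge t}M_s$. By Lemma \ref{quiet}, the black version of (\ref{means}) and Observation \ref{mono}, the mean of $\underline M_3$ is at least $-7\alpha$ on every neighbor of a safe layer.

Say that a layer is {\em conquered} at round $t$ if the mean of $\underline M_t$ on it is at least $0.99$. By Observation \ref{layer} and (\ref{rule}), a layer is conquered at round $t+1$ whenever the means of $\underline M_t$ on its four neighbors add up to at least $0.95$. In particular, for $t\ge3$, a safe neighbor of a conquered layer is conquered one round later.

The source $i$ and its two hot neighbors are safe. In each of the latter, all but $\gamma N$ cells have $P\underline M_3\ge-0.004$. If such a cell ever has $M_s\ge0.05$ with $s\ge3$, then (\ref{rule}) keeps it at $1-\gamma$ or above from round $s+1$ on. So $\underline M_{T+1}$ has mean at least $0.59$ on each hot neighbor, and $i$ is conquered at round $T+2$.

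We now find a short safe path to level 0. Any $2N$ consecutive levels contain at most $n_2=4^{r+2}n_0$ unsafe layers. Since $n_2$ does not depend on $g$, a level has more than $n_2$ layers. Call a level {\em open} if all layers within $D$ levels of it are safe. Levels $h$ and 0 are open, and so is at least one of any $N/2$ consecutive levels. Choose $O(1+|h|/N)$ open levels leading from $h$ to 0, with gaps at most $N$. Between two successive ones, the paths that use only the generator $(y_1,1)$ are disjoint, and there are more than $n_2$ of them. So one of them is safe. At each open level we pass from one path to the next in at most $D$ safe steps.

Hence by round $T+(1+O(1/N))|h|+O(N)$ all layers within $N$ levels of 0 are conquered. Black vertices have density at most $0.005$ in each of them.

A vertex can be black at the next round only if more than a third of its neighbors outside its cell are black. The averaging operator between adjacent layers is $A_H\otimes A_F$, whose norm on functions of mean zero is at most $0.01$. So if the black density is at most $b\le0.005$ in the four neighbors of a layer, it is at most $b/2$ in that layer one round later. After $N-1$ more rounds, levels 0 and 1 are entirely white. They remain so, because each of their vertices has $m-1+2Kw>d/2$ neighbors in them.
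\end{proof}

\paragraph{The nearest source.}
The graphs of Theorem \ref{noise} are the $G_L$ with $L=|Y|2^{200mN}$. Let $f$ be the final color of a vertex at level 0. Put $R=N^6$. For $|k|\le2^{190mN}$, {\em block} $k$ consists of the levels $kR\le h<(k+1)R$. A {\em margin} consists of the levels within $T+2$ of a multiple of $R$.

Let $A_k^+$ and $A_k^-$ be the events that block $k$ contains a white, respectively black, source outside the margins. They depend only on the initial colors in block $k$. So the events $A_k=A_k^+\cup A_k^-$ are independent, and they have a common probability $\pi$. We have
$$2^{-161mN}\le\pi=o(1).$$
For the lower bound, a white ball of radius 4 in $B_L$ makes its center a source. For the upper bound, $\pi$ can be computed on a ring with $O(R)$ levels. By (\ref{bad}) this ring has no bad layer with probability $1-o(1)$. In that case Lemma \ref{step}(a) shows that no layer is ever damaged or hot.

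Let $\pi'$ be the probability that a given margin contains a source. The rest of a block contains at least $N/5$ translates of a margin whose sources depend on disjoint sets of vertices. So $\pi\ge1-(1-\pi')^{N/5}$, and $\pi'=o(\pi)$.

Let $\kappa$ be the first $k$, in the order $0,-1,1,-2,2,\dots$, for which $A_k$ holds. It exists with probability $1-o(1)$. Put $f^*=1_{A_\kappa^+}-1_{A_\kappa^-}$, and $f^*=0$ if $\kappa$ does not exist.

\begin{lemma}\label{nearest}
$\Pr(f\ne f^*)\to0$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and let $I=\{k:\delta\le\pi|k|\le1/\delta\}$. Let $Q_k$ be the event that there is no source, in a margin or elsewhere, in any block $k'$ with $|k'|\le(1+\delta)|k|$ and $|k'-k|\ge2$. This event does not depend on the colors in block $k$. The position of $\kappa$ in the above order is a truncated geometric variable, and $\pi'=o(\pi)$. So with probability $1-O(\delta)-o(1)$ we have $\kappa\in I$ and $Q_\kappa$ holds. By symmetry between the colors it suffices to show that
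\begin{equation}\label{palm}
\Pr(Q_k\mbox{ and }f\ne1\mid A_k^+)=o(1)\quad\mbox{uniformly for }k\in I,
\end{equation}
since $\sum_{k\in I}\Pr(A_k^+)\le2/\delta$.

The event $A_k^+$ is increasing. By Harris's inequality, the uniform measure conditioned on it stochastically dominates the uniform measure. By Strassen's theorem we can therefore couple a conditioned coloring $\omega$ with a uniform coloring $\omega'$ so that $\omega'\le\omega$ and the two agree outside block $k$.

Let $L'$ be the least multiple of $2|Y|$ with $L'/2\ge(1+\delta/2)|k|R$. Then $L'\le2^{200mN}$. Restrict both colorings to the levels $-L'/2\le h<L'/2$, and regard them as colorings of $G_{L'}$. There $\omega'$ is uniform. By Lemma \ref{regular}, (\ref{bad}) and $\pi+\pi'=o(1)$, it has the following properties with probability $1-o(1)$: it is regular; it has no bad layer within $R$ levels of block $k$ or of level 0; and it has no source within $2R$ levels of block $k$ or of level $L'/2$. If $Q_k$ holds, it has no source in the rest of $G_{L'}$ either.

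Lemma \ref{wave} now shows that on $G_{L'}$ the process started from $\omega$ makes levels 0 and 1 white by round $(1+o(1))|k|R$. This is less than $L'/2-2$. Influence travels at most one level per round, so the same happens on $G_L$. The two levels then stay white, which proves (\ref{palm}).
\end{proof}

It remains to see that $f^*$ is noise sensitive. By hypercontractivity \cite[Section 9.5]{OD}, an event of probability $\pi$ holds for both $\omega$ and $\omega^\varepsilon$ with probability at most $\pi^{2/(2-\varepsilon)}$. Hence
$$\Pr\big(\kappa(\omega)=\kappa(\omega^\varepsilon)\big)\le\sum_{j\ge0}(1-\pi)^j\pi^{2/(2-\varepsilon)}=\pi^{\varepsilon/(2-\varepsilon)}\to0.$$
When the two indices exist and differ, reverse all colors of block $\kappa(\omega)$ in both colorings. This preserves the joint measure, both indices and $f^*(\omega^\varepsilon)$, and it changes the sign of $f^*(\omega)$. So this case contributes zero to $\E f^*(\omega)f^*(\omega^\varepsilon)$. With Lemma \ref{nearest}, Theorem \ref{noise} follows.

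\section{Proof of Theorem \ref{unanimity}}\label{proofunanimity}

Here we need not locate the waves. It is enough to show that the layers cannot stay balanced. The notation of Section \ref{proofnoise} is no longer in force.

Fix a degree $k$ for which the LPS graphs $B$ satisfy $\lambda(B)\le0.001$, and put
$$\delta=\frac1{1000k^2},\qquad\kappa=\frac{\delta^2}{1000},\qquad\lambda=\frac\kappa{10}.$$
Let $H$ and $H'$ be Cayley graphs of one group of order $N$, with fixed degrees $K$ and $K'$, such that $\lambda(H),\lambda(H')\le\lambda$, the degree $K'$ is odd, and
$$\beta=\frac{K'}{K'+kK}\in[0.01,\,0.02].$$
Such graphs exist for infinitely many $N$: take two LPS graphs of the same group, and add an involution to the generators of the second. By the prime number theorem for arithmetic progressions we can choose the two degrees in the required ratio, and can choose $B$ with $4^N\le|B|\le8^N$.

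The graph $G$ has vertex set $B\times H$. Join $(i,x)$ to $(j,y)$ if $i\sim j$ in $B$ and $x\sim y$ in $H$, or if $i=j$ and $x\sim y$ in $H'$. This is a Cayley graph of odd degree $kK+K'$ and order $n=N|B|$, and $\log N\sim\log\log n$.

Let $\mu_t(i)$ be the mean of $\sigma_t$ on the layer $\{i\}\times H$. On functions that are constant on layers, $A_G$ acts as $Q=\beta I+(1-\beta)A_B$, whose nontrivial eigenvalues lie in $[0.009,\,0.021]$. On their orthogonal complement it has norm at most $\lambda$. In particular $G$ is connected and $\lambda(G)\le0.021$. On each single layer $i$ we have $\|A_G\sigma_t-Q\mu_t(i)\|\le\lambda$, so for $s>0$,
\begin{equation}\label{push}
Q\mu_t(i)\ge s\quad\Longrightarrow\quad\mu_{t+1}(i)\ge1-2\lambda^2/s^2 .
\end{equation}

Put $T=\lceil\log_2|B|\rceil$. Call a coloring {\em balanced} if $\|\mu_t\|_1\le\delta$ for all $t\le T$.

\begin{lemma}\label{plant}
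For large $N$, a uniform coloring is unbalanced with probability at least $0.4$.
\end{lemma}

\begin{proof}
Let $\omega$ be uniform, and obtain $\omega'$ by making a uniformly chosen layer $i_0$ white. The law of $\omega'$ has density $W/\E W$ with respect to that of $\omega$, where $W$ is the number of entirely white layers. This is a binomial variable whose mean tends to infinity, so the two laws are at total variation distance $o(1)$. We show that for each balanced $\omega$, at least $0.98|B|$ choices of $i_0$ make $\omega'$ unbalanced. The probability $z$ in question then satisfies $z\ge0.98(1-z)-o(1)$, which suffices.

Let $S_t$ be the set of layers $j$ such that $|\mu_t|\le1/(4k)$ at $j$ and at all its neighbors, and let $S_{-1}=B$. The complement of $S_t$ has density at most $4k(k+1)\delta\le0.01$. Write $\mu'_t$ for the process started from $\omega'$, so that $\mu'_t\ge\mu_t$. If $j\in S_t$ has a neighbor $i$ with $\mu'_t(i)\ge0.9$, then $Q\mu'_t(j)\ge1/(2k)$, and $\mu'_{t+1}(j)\ge0.9$ by (\ref{push}).

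Define sets backwards in time. Put $C_T=S_{T-1}$, and let $C_t$ consist of the members of $S_{t-1}$ that have at least half of their neighbors in $C_{t+1}$. By Observation \ref{mix} and induction, the complement of each $C_t$ has density at most $0.02$.

Suppose $i_0\in C_0$, and let $R_t=\{i\in C_t:\mu'_t(i)\ge0.9\}$. Then $i_0\in R_0$, and every member of $R_t$ has at least half of its neighbors in $R_{t+1}$. If $R_{t+1}$ has density at most $1/4$, Observation \ref{mix} gives $|R_{t+1}|\ge2|R_t|$. So some $R_t$ with $t\le T$ has density more than $1/4$, and $\omega'$ is unbalanced.
\end{proof}

\begin{lemma}\label{persist}
An unbalanced coloring has $\|\mu_T\|_1\ge8\kappa$.
\end{lemma}

\begin{proof}
Let $e_t=\|A_G\sigma_t\|_1$. Then
$$e_t=\langle\sigma_{t+1},A_G\sigma_t\rangle=\langle A_G\sigma_{t+1},\sigma_t\rangle\le e_{t+1}.$$
If $t\le T$ and $\|\mu_t\|_1>\delta$, we get
$$0.009\,\delta^2-\lambda\le\langle\sigma_t,A_G\sigma_t\rangle\le e_t\le e_T\le\|\mu_T\|_1+\lambda,$$
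and $0.009\,\delta^2-2\lambda\ge8\kappa$.
\end{proof}

Let $\phi(p)$ be the probability that $\mu_T(i)\ge\kappa$ when vertices are white with probability $p$. It does not depend on $i$. At $p=1/2$ the two lemmas give $\E|\mu_T(i)|\ge3\kappa$. By symmetry between the colors, $\phi(1/2)\ge\kappa$.

The event $\mu_T(i)\ge\kappa$ is increasing, so by Russo's formula $\phi'(p)$ is the sum over all vertices of their probabilities of being pivotal. Talagrand \cite{Tal} proved that if each of these is at most $\epsilon$, then $\phi'\ge c\,\phi(1-\phi)\log(1/\epsilon)$, with an absolute constant $c>0$. The group of $H$ preserves our event, so the $N$ vertices of any layer are equally likely to be pivotal. Thus either $\phi'\ge\sqrt N$, or we may take $\epsilon=N^{-1/2}$. In both cases $\phi'\ge c'\phi(1-\phi)\log N$. Integrating,
$$\frac{\phi(p)}{1-\phi(p)}\ge\kappa N^{c'(p-1/2)}\longrightarrow\infty.$$

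So with probability $1-o(1)$, all but $o(|B|)$ layers have $\mu_T\ge\kappa$, and hence all but $o(|B|)$ have $Q\mu_T\ge\kappa$. By (\ref{push}), black vertices have density at most $0.02$ at round $T+1$. From then on Observation \ref{mix}, applied to $G$, shows that this density is at least halved in each round. No black vertex remains at round $T+1+\lceil\log_2n\rceil$, which proves Theorem \ref{unanimity}.

\section{Questions and Remarks}\label{remarks}

In Theorem \ref{unanimity} the monopolies that arise by chance serve the majority. In Berger's graphs, on the other hand, black wins with probability at least $(1-p)^{18}$, however close $p$ is to 1.

\begin{question}
On which graphs can a large random majority be overturned?
\end{question}

For $p\ge3/4$ this can happen with non-vanishing probability only if some vertex has linear degree. No symmetry, expansion or growth condition is needed.

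\begin{theorem}\label{retain}
Let $G$ have $n$ vertices and maximum degree $\Delta\ge1$, and let its vertices be white independently with probability $p\ge3/4$. Let $b_t$ be the number of black vertices at round $t$. With probability at least $1-C\Delta/n$, where $C$ is an absolute constant, $b_t+b_{t+1}<n$ for all $t\ge1$.
\end{theorem}

\begin{proof}
By monotonicity we may take $p=3/4$. Add a loop at each vertex of even degree. This makes all degrees $d(v)$ odd and does not change the process. Let $E_t$ count the ordered adjacent pairs $(u,v)$ with $\sigma_t(u)\ne\sigma_{t+1}(v)$. As in Lemma \ref{quiet}, $E_t-E_{t+1}$ is at least the number of $v$ with $\sigma_{t+2}(v)\ne\sigma_t(v)$. So $b_t+b_{t+1}+E_t$ does not increase. Moreover $E_1$ is the sum over $v$ of the size of the minority among the neighbors of $v$ at round 1. Hence for $t\ge1$,
$$b_t+b_{t+1}\le S:=b_2+\sum_{u:\,\sigma_1(u)=-1}(d(u)+1).$$

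Split the vertices at random into four classes. By Observation \ref{mono}, at most one class, taken as the initial black set, makes a given vertex black at round 2. So $\E b_2\le n/4$. For degrees $1,3,5$ the quantity $(d(u)+1)\Pr(\sigma_1(u)=-1)$ equals $\frac12,\frac58,\frac{159}{256}$. For degree $2j-1$, comparison with a geometric series bounds it by $2j\binom{2j}j(3/16)^j$, which decreases for $j\ge2$ and is below $0.7$ at $j=4$. Thus $\E S\le0.95n$.

Changing $\sigma_0(v)$ changes $S$ by at most the sum of $2d(u)+1$ over those neighbors $u$ for which $v$ is pivotal at the first round. For a given $u$ this has probability at most $(3/4)^{(d(u)-1)/2}$. The Efron--Stein and Cauchy--Schwarz inequalities give
$$\mathrm{Var}\,S\le(\Delta+1)\sum_ud(u)(2d(u)+1)^2(3/4)^{(d(u)-1)/2}\le C'\Delta n,$$
with $C'$ absolute. Now apply Chebyshev's inequality.
\end{proof}

The final coloring determines the coloring that follows it. So when $p\ge3/4$ and $\Delta=o(n)$, the favored color can be recovered from the final colors with high probability. Tamuz and Tessler \cite{TT} proved such retention of information for graphs of bounded degree and uniformly slow growth, when $p$ exceeds a threshold depending on the degree and growth bounds.

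\begin{question}
Are there transitive graphs of constant odd degree on which an unbiased coloring leads to unanimity with probability tending to $1$?
\end{question}

We do not know. In Section \ref{proofnoise} there are many waves of each color, and neither color erases the other. We also note that our degrees are very large, and that both proofs depend on layers of logarithmic size. They say nothing about random graphs of bounded average degree, for which lasting disagreement is conjectured in \cite{BCOTT}.

\end{document}
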